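\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{Rotationally symmetric tiles: the five-fold problem for congruent disks and rigidity at order six}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider tilings of the plane by closed topological disks, each of which is invariant under a rotation of order $n\ge5$. For congruent tiles we prove that $n=6$, and that the tiling is a lattice tiling obtained by bending the edges of the regular honeycomb. The boundary of the tile may be any Jordan curve, and neither periodicity nor finite local complexity is assumed. This gives a negative answer, for congruent tiles, to the question of Danzer, Gr\"unbaum and Shephard whether all tiles of a tiling can have five-fold symmetry. The conclusion $n=6$ also holds for uniformly bounded tilings with arbitrarily many shapes, provided that neighbors have nearly equal perimeters or that the tiles are polygons with the same angles. The proof plays a boundary estimate for face curvature against restrictions on the lengths of the arcs along which tiles can match.
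\end{abstract}

\section{Introduction}\label{sec:introduction}

A rotation preserving a plane lattice has order $1$, $2$, $3$, $4$ or $6$. This crystallographic restriction concerns the symmetries of a whole periodic pattern. It does not apply to the symmetries of a single tile, which need not preserve the tiling. We determine which rotational symmetries a disk can have if its congruent copies tile the plane, and we find all tilings in which the largest order occurs.

Attempts to cover the plane by shapes with five-fold symmetry go back to D\"urer and Kepler. Kepler's arrangement of pentagons, stars and decagons also needs fused pairs of decagons, and Penrose's arrangement of pentagons and stars also needs boats and rhombi; see \cite{GS,Kaplan}. In 1982, Danzer, Gr\"unbaum and Shephard \cite{DGS} asked whether all tiles of a tiling can have five-fold symmetry. A restriction on the sizes of the tiles is part of the question, and Kaplan \cite{Kaplan} gives an account of the problem and of attempted constructions. The basic case is that of congruent tiles, and the same question arises for each order $n\ge7$. We know of no published solution of this case.

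There is no evident reduction to lattices. A tiling by congruent convex pentagons can have a global rotation of any order \cite{Klaassen}, and a disk can tile the plane without tiling it periodically \cite{Hat}. Moreover, the boundary of a disk need not have angles or a finite length. Fractal tiles such as the six-fold symmetric Gosper island show that such boundaries do occur.

In this paper a \emph{tiling} is a family of closed topological disks, called tiles, whose interiors are disjoint and whose union is the plane. Distinct tiles with a common point are \emph{neighbors}; their intersection may be disconnected. Congruence includes reflections. A tiling is \emph{uniformly bounded} if there are $r_*,D>0$ such that every tile contains a circular disk of radius $r_*$ and has diameter at most $D$. This is automatic for congruent tiles. A tile is \emph{$n$-fold symmetric} if some rotation through $2\pi/n$ maps it onto itself; it may have further symmetries.

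Let $H$ be a cell of a regular hexagonal tiling with translation lattice $L$. Replace one side of $H$ by an arc with the same endpoints that is symmetric about the midpoint of that side, and replace the other sides by the images of this arc under the rotations of $H$. If the six arcs bound a disk $P$ and $\{P+\lambda:\lambda\in L\}$ is a tiling, we call this tiling a \emph{curved honeycomb}. We prove the following theorem.

\begin{theorem}[Order of symmetry and equality case]\label{thm:main}
Let $n\ge5$, and let $\mathcal T$ be a uniformly bounded tiling in which every tile is $n$-fold symmetric. Suppose that one of the following conditions holds.
\begin{enumerate}
\item[\textup{(a)}] All tiles are congruent.
\item[\textup{(b)}] All tiles have rectifiable boundaries, and the ratio of the perimeters of any two neighbors is at most $1.0001$.
\item[\textup{(c)}] All tiles are polygons with the same multiset of interior angles.
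\end{enumerate}
Then $n=6$. If \textup{(a)} holds, or if \textup{(b)} holds with all perimeters equal, then $\mathcal T$ is a curved honeycomb.
\end{theorem}

Case (a) settles the problem for congruent tiles: the rotation group of a disk that tiles the plane has order $1$, $2$, $3$, $4$ or $6$. These orders are realized by a scalene triangle, a non-square rectangle, an equilateral triangle, a square and a regular hexagon. Cases (b) and (c) put no bound on the number of shapes, and (c) includes tilings by similar polygons. The constant in (b) has not been optimized. For uniformly bounded tilings satisfying none of the three conditions, the question of Danzer, Gr\"unbaum and Shephard is not settled here.

Our strategy comes from the work of Yang and Wang \cite{YW} on the common number of neighbors in convex monohedral tilings. They show that the face curvatures in a large disk add up to a boundary term, contradict this by means of angle incidences and side-length matching, and treat the equality case by propagation. Angle-incidence counts also appear in Rao's work \cite{Rao}. Here the matching restrictions are obtained by composing the rotations of adjacent tiles. The first of them, Lemma~\ref{lem:edge}, is a geometric analogue of the periodicity lemma of Fine and Wilf \cite{FW}, and it is combined with Euler's formula as in small cancellation theory \cite[Chapter V]{LS}. To handle arbitrary boundaries we use lengths in an ordered group, a device familiar from $\Lambda$-trees \cite{Chiswell}. Kurusa, L\'angi and V\'igh \cite{KLV} compared nonrectifiable tile boundaries in a related way, by equidecomposition of arcs. One step in the equality case is modeled on Akopyan's finiteness theorem for non-hexagons in convex tilings \cite{Akopyan}.

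Section~\ref{sec:basic} contains the boundary estimate, the length function and the basic matching lemmas. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}. Section~\ref{sec:polygons} deals with case (c). For cases (a) and (b), Section~\ref{sec:seven} excludes $n\ge7$, Section~\ref{sec:five} excludes $n=5$, and Section~\ref{sec:six} determines the tilings with $n=6$.

\section{Basic facts}\label{sec:basic}

Fix a tiling as in Theorem~\ref{thm:main}. The tiles meeting a bounded set contain disjoint open disks of radius $r_*$, all within distance $D$ of that set. Hence the tiling is locally finite, and the number of neighbors of a tile is uniformly bounded. A point common to two tiles lies on both boundaries, because each tile is the closure of its interior.

A \emph{vertex} is a point $v$ contained in $q(v)\ge3$ tiles, and $q(v)$ is its \emph{degree}. Let $\mathcal V(T)$ be the set of vertices on a tile $T$, and let $m(T)$ be their number. The \emph{edges} of $T$ are the closures of the components of $\partial T\setminus\mathcal V(T)$. We orient each tile boundary counterclockwise.

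\begin{lemma}[Vertices and edges]\label{lem:graph}
The numbers $m(T)$ and $q(v)$ are uniformly bounded, and $m(T)\ge2$. Each edge is an arc and is an edge of exactly two tiles, which traverse it in opposite directions. Exactly $q(v)$ edges end at a vertex $v$.
\end{lemma}

\begin{proof}
Three tiles have at most two common points. Otherwise, joining an interior point of each tile to three common points inside that tile would embed $K_{3,3}$ in the plane. The bound on the number of neighbors now bounds $m(T)$ and $q(v)$.

By local finiteness, every point of $\partial T$ lies in a neighbor of $T$. On a component of $\partial T\setminus\mathcal V(T)$, the neighbors cut out finitely many disjoint, relatively closed sets. So the component and its closure lie in a single neighbor $T'$. If $m(T)\le1$, then $\partial T\subset\partial T'$, which forces $T=T'$. Thus $m(T)\ge2$, and each edge of $T$ is an arc between consecutive vertices of $T'$ as well. The two tiles lie on opposite sides of this arc. Finally, each tile at $v$ has one edge entering $v$ and another leaving $v$, and this counts each edge at $v$ twice.
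\end{proof}

Write $\mathcal F_R$ for the set of tiles inside the closed disk of radius $R$ about the origin, $f_R$ for their number, and $\mathcal V_R$ for the set of their vertices. Since these tiles cover the concentric disk of radius $R-D$, we have $f_R\ge(R-D)^2/D^2$ for $R\ge D$. Only $O(R)$ tiles, edges and vertices come within a fixed distance of the circle of radius $R$. Implied constants may depend on the tiling.

The \emph{face curvature} of a tile is
\[
\kappa(T)=1-\frac{m(T)}2+\sum_{v\in\mathcal V(T)}\frac1{q(v)}
=1-\sum_{v\in\mathcal V(T)}\frac{q(v)-2}{2q(v)}.
\]
Inequality~\eqref{eq:euler} below is the vertex form of the estimate $\sum_{T\in\mathcal F_R}\kappa(T)\ge-O(R)$, which is proved for convex monohedral tilings in \cite[Section 2]{YW}.

\begin{lemma}[Boundary estimate]\label{lem:euler}
We have
\begin{equation}\label{eq:euler}
\sum_{v\in\mathcal V_R}(q(v)-2)\le2f_R+O(R).
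\end{equation}
Consequently,
\begin{equation}\label{eq:averages}
|\mathcal V_R|\le2f_R+O(R),\qquad
\sum_{T\in\mathcal F_R}m(T)\le6f_R+O(R).
\end{equation}
\end{lemma}

\begin{proof}
The edges of the tiles in $\mathcal F_R$ form a finite plane multigraph on $\mathcal V_R$, say with $E$ edges and $F$ faces. The interiors of these tiles are $f_R$ of the faces. Any other face borders an edge shared by a tile in $\mathcal F_R$ and a tile outside $\mathcal F_R$. There are $O(R)$ such edges, so $F\le f_R+O(R)$. Euler's formula gives $E-|\mathcal V_R|\le F$, whether or not the graph is connected. All but $O(R)$ vertices have degree $q(v)$ in this graph, and degrees are bounded. Hence the left side of~\eqref{eq:euler} equals $2E-2|\mathcal V_R|+O(R)$, and \eqref{eq:euler} follows. For~\eqref{eq:averages}, use $1\le q-2$ and $q\le3(q-2)$.
\end{proof}

Let $\rho_T$ be the counterclockwise rotation through $2\pi/n$ that preserves $T$, and let $c_T$ be its center.

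\begin{lemma}[Rotation along the boundary]\label{lem:rotation}
The point $c_T$ is interior to $T$. For every $x\in\partial T$, the positively oriented arc from $x$ to $\rho_Tx$ and its images under the powers of $\rho_T$ subdivide $\partial T$ into $n$ arcs.
\end{lemma}

\begin{proof}
Brouwer's fixed point theorem gives $c_T\in T$. An orientation-preserving homeomorphism of a circle that has finite order and a fixed point is the identity, so $c_T\notin\partial T$. The orbit of $x$ therefore cuts $\partial T$ into $n$ oriented arcs, which the rotations permute transitively. The polar angle about $c_T$ increases by the same amount along each of them, and by $2\pi$ in total. Thus the arc starting at $x$ ends at $\rho_Tx$.
\end{proof}

\begin{lemma}[Length of arbitrary arcs]\label{lem:length}
There are a totally ordered real vector space $\Lambda$ and an assignment of a positive element $|\gamma|\in\Lambda$ to every nondegenerate simple arc $\gamma$ in the plane with the following properties. Congruent arcs receive the same value, and $|\gamma|=|\gamma_1|+|\gamma_2|$ whenever a point cuts $\gamma$ into arcs $\gamma_1,\gamma_2$.
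\end{lemma}

\begin{proof}
Let $N_k(\gamma)$ be the largest number of subarcs of $\gamma$ that have disjoint relative interiors and diameter at least $1/k$. It is finite, by uniform continuity of a parametrization. It is invariant under congruence and tends to infinity with $k$. At most one subarc in such a family contains a given cut point in its relative interior, so
\[
0\le N_k(\gamma)-N_k(\gamma_1)-N_k(\gamma_2)\le1.
\]
Fix a nonprincipal ultrafilter on the positive integers. Along it, every real sequence has a limit in $[-\infty,+\infty]$. Let $\Lambda$ be the space of real sequences modulo those with finite limit, and call a class positive if its limit is $+\infty$. This makes $\Lambda$ a totally ordered real vector space. Take $|\gamma|$ to be the class of $(N_k(\gamma))_{k\ge1}$.
\end{proof}

For the rest of this section, assume (a) or (b). In case (a), \emph{length} means the function in Lemma~\ref{lem:length}. In case (b), it means ordinary arc length, and $\Lambda=\mathbb R$. Points have length zero. The perimeter of a tile is the total length of any subdivision of its boundary into arcs, and its \emph{period} $p_T$ is its perimeter divided by $n$. By Lemma~\ref{lem:rotation}, $\rho_T$ moves every boundary point forward by length $p_T$.

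In case (a) all periods are equal, and we identify each real number with that multiple of the common period. In both cases, then, $\mathbb R\subset\Lambda$ and the periods are positive real numbers. We may rescale all lengths by a positive real factor. Put
\[
\eta=\frac1{3000}.
\]
Since $1.0001^2<1+\eta$, the following \emph{local normalization} is available. Given a collection of tiles that all meet one tile, rescale so that their least period is $1$. Then all their periods lie in $[1,1+\eta]$.

When an edge $e$ is measured from one endpoint, the \emph{coordinate} of a point is the length of the subarc joining it to that endpoint. Coordinates increase strictly along $e$. In case (a), an element of the interval $[0,|e|]\subset\Lambda$ need not be the coordinate of any point. The next definition keeps track of this.

\begin{definition}[Action on an interval]\label{def:action}
Let $e,e'$ be edges, each measured from one endpoint, and let $\varphi(t)=c\pm t$ with $c\in\Lambda$. A plane isometry $g$ \emph{acts as $\varphi$ on $[a,b]$}, from $e$ to $e'$, if $a\le b$ are coordinates of points of $e$, and $g$ sends each point of $e$ with coordinate $t\in[a,b]$ to a point of $e'$ with coordinate $\varphi(t)$.
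\end{definition}

In this situation $g$ maps the subarc between $a$ and $b$ onto the subarc between $\varphi(a)$ and $\varphi(b)$, so $g^{-1}$ acts as $\varphi^{-1}$ on $\varphi([a,b])$. Actions can also be composed. Suppose that $g$ acts as $\varphi$ on $I$, from $e$ to $e'$, and that $g'$ acts as $\varphi'$ on $I'$, from $e'$ to $e''$. Then $g'g$ acts as $\varphi'\varphi$ on $I\cap\varphi^{-1}(I')$, if this interval is nonempty. Indeed, the endpoints of $\varphi(I)\cap I'$ are among the endpoints of $\varphi(I)$ and $I'$, so they and their preimages are coordinates of points. We may therefore compute compositions formally in $\Lambda$.

\begin{lemma}[Actions of the tile rotations]\label{lem:actions}
\leavevmode
\begin{enumerate}
\item[\textup{(i)}] If an edge $e$ of $T$ is measured in the direction of $\partial T$ and $|e|\ge p_T$, then $\rho_T$ acts from $e$ to $e$ as $t\mapsto t+p_T$ on $[0,|e|-p_T]$.
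\item[\textup{(ii)}] Let $e,e'$ be the edges of $T$ entering and leaving a vertex $v$, both measured from $v$. Then $\rho_T$ acts from $e$ to $e'$ as $t\mapsto p_T-t$ on the interval
\[
\{t\in\Lambda:\ 0\le t\le|e|,\quad 0\le p_T-t\le|e'|\},
\]
if this interval is nonempty.
\end{enumerate}
\end{lemma}

\begin{proof}
Both formulas say that $\rho_T$ moves points forward by $p_T$. Each endpoint of either interval is the coordinate of an endpoint of $e$, or of the preimage under $\rho_T$ of an endpoint of the target edge.
\end{proof}

\begin{lemma}[Sliding along an edge]\label{lem:slide}
Suppose that a rotation $h$ of finite order $k\ge2$ acts from an edge to itself as $t\mapsto t+d$ on $[a,b]$, where $a<b$ and both coordinates are measured from the same endpoint. Then $b-a<(k-1)|d|$.
\end{lemma}

\begin{proof}
Since $h$ has only one fixed point, $d\ne0$. Suppose that $b-a\ge(k-1)|d|$. Start at the point with coordinate $a$ if $d>0$, and at the point with coordinate $b$ if $d<0$. We can apply the formula $k$ times, so $h^k$ changes the coordinate by $kd\ne0$. But $h^k$ is the identity.
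\end{proof}

\begin{lemma}[Length of an edge]\label{lem:edge}
If $e$ is an edge of tiles $A,B$ with $p_A\ge p_B$, then
\begin{equation}\label{eq:edge}
|e|\le p_A+(n-1)(p_A-p_B).
\end{equation}
In particular, $|e|\le1+n\eta$ if both periods lie in $[1,1+\eta]$, and $|e|\le1$ if both equal $1$.
\end{lemma}

\begin{proof}
We may assume that $|e|>p_A$. Measure $e$ in the direction of $\partial A$, which is opposite to that of $\partial B$. By Lemma~\ref{lem:actions}(i), $\rho_B\rho_A$ acts as $t\mapsto t+p_A-p_B$ on $[0,|e|-p_A]$. This isometry is a rotation through $4\pi/n$, so its order is between $2$ and $n$. Apply Lemma~\ref{lem:slide}.
\end{proof}

Finally, we fix notation at a vertex $v$ of degree three. The edge by which one tile leaves $v$ is the edge by which another tile enters $v$. We can therefore label the tiles $A_0,A_1,A_2$ and the edges $e_0,e_1,e_2$, with indices modulo $3$, so that $\partial A_i$ enters $v$ along $e_i$ and leaves along $e_{i+1}$. Any of the three edges can be chosen as $e_0$. Measure the edges from $v$, and abbreviate $\rho_i=\rho_{A_i}$ and $p_i=p_{A_i}$. Lemma~\ref{lem:actions}(ii) gives the actions
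\begin{equation}\label{eq:corner}
\rho_i:\ e_i\to e_{i+1},\qquad t\mapsto p_i-t.
\end{equation}

\section{Proof of the main theorem}\label{sec:proof}

\subsection{Polygons with the same angles}\label{sec:polygons}

\begin{proposition}\label{prop:polygons}
In case \textup{(c)}, $n=6$.
\end{proposition}

\begin{proof}
For $\theta\in(0,2\pi)\setminus\{\pi\}$, let $a(\theta)$ be the number of corners of angle $\theta$ in one tile. It is divisible by $n$, by Lemma~\ref{lem:rotation}. For $0<\theta<\pi$, put $d(\theta)=a(\theta)-a(2\pi-\theta)$. The sum of the exterior angles is
\begin{equation}\label{eq:turning}
\sum_{0<\theta<\pi}d(\theta)(\pi-\theta)=2\pi.
\end{equation}
Let $a_R(\theta)$ count the pairs $(T,v)$ such that $T\in\mathcal F_R$, $v\in\mathcal V(T)$, and $T$ has angle $\theta$ at $v$. A corner that is not a vertex belongs to exactly two tiles, whose angles there add up to $2\pi$. Such corners cancel in pairs except near the circle of radius $R$, so
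\[
d(\theta)f_R=a_R(\theta)-a_R(2\pi-\theta)+O(R).
\]
By~\eqref{eq:averages}, the sum of all the numbers $a_R(\theta)$ is at most $6f_R+O(R)$. Hence $\sum|d(\theta)|\le6$. Some $d(\theta)$ is a nonzero multiple of $n$, by~\eqref{eq:turning}, so $n\le6$.

If $n=5$, exactly one $d(\theta)$ is nonzero, and \eqref{eq:turning} shows that it is $d(3\pi/5)=5$. At most two angles $3\pi/5$ occur at a vertex of degree three, and at most three occur at any vertex. Their number at $v$ is thus at most $2(q(v)-2)$. Inequality~\eqref{eq:euler} now gives
\[
5f_R\le a_R(3\pi/5)+O(R)\le4f_R+O(R),
\]
which is impossible for large $R$.
\end{proof}

From now on we assume (a) or (b).

\subsection{The orders \texorpdfstring{$n\ge7$}{n at least 7}}\label{sec:seven}

\begin{proposition}\label{prop:seven}
We have $n\le6$.
\end{proposition}

\begin{proof}
Suppose that $n\ge7$. Given a tile $T$, apply the local normalization to $T$ and its neighbors. The perimeter of $T$ is then at least $n$, so Lemma~\ref{lem:edge} gives
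\[
m(T)\ge\frac n{1+n\eta}\ge\frac7{1+7\eta}>6.
\]
Thus every tile has at least seven edges, contrary to~\eqref{eq:averages}.
\end{proof}

\subsection{The order \texorpdfstring{$n=5$}{n=5}}\label{sec:five}

Throughout this subsection, $n=5$. We begin by composing the three rotations at a vertex of degree three.

\begin{lemma}[A short edge at each vertex of degree three]\label{lem:short}
If $q(v)=3$ and the three periods at $v$ lie in $[1,1+\eta]$, then some edge at $v$ has length at most $\frac12+\eta$.
\end{lemma}

\begin{proof}
The numbers
\[
t_0=\frac{p_0-p_1+p_2}2,\qquad t_1=\frac{p_0+p_1-p_2}2,\qquad t_2=\frac{-p_0+p_1+p_2}2
\]
satisfy $p_i-t_i=t_{i+1}$ and $0<t_i\le\frac12+\eta$. Suppose that all three edges are longer than $\frac12+\eta$. Then the least of the six elements $t_i$ and $|e_i|-t_i$ is some $\tau>0$. The formulas~\eqref{eq:corner} carry $[t_i-\tau,t_i+\tau]$ onto $[t_{i+1}-\tau,t_{i+1}+\tau]$, and three successive steps from $e_0$ send $t$ to $2t_0-t$. Consequently $(\rho_2\rho_1\rho_0)^2$ acts as the identity on an interval containing $[t_0-\tau,t_0+\tau]$, and so fixes two distinct points. This is impossible for a rotation through $12\pi/5$.
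\end{proof}

\noindent\textbf{Remark.} When all periods are $1$, Lemmas~\ref{lem:edge} and~\ref{lem:short} bound the three lengths at $v$ by $1,1,\frac12$. These values occur in a finite patch. Take the equilateral five-pointed star with angles $72^\circ$ and $216^\circ$, and fit a regular decagon of the same side length into each of its five notches. Each tip of the star is then such a vertex. A total length of $\frac52$ per vertex is exactly compatible with~\eqref{eq:euler}, so we must examine the vertices that come close to these values.
\medskip

Put $\varepsilon=1/24$, and let $u_v$ be the least period of a tile containing the vertex $v$.

\begin{definition}[Tight vertices]\label{def:tight}
A vertex $v$ is \emph{tight} if $q(v)=3$, its two longest edges have length at least $(1-\varepsilon)u_v$, and its third edge has length at least $(\frac12-\varepsilon)u_v$. The first two edges are \emph{long} at $v$, and the third is \emph{short} at $v$.
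\end{definition}

In any local normalization that includes the tiles at a tight vertex $v$, we have $u_v\ge1$. Lemmas~\ref{lem:edge} and~\ref{lem:short} then give
\begin{equation}\label{eq:ranges}
1-\varepsilon\le|e|\le1+5\eta\quad(e\text{ long}),\qquad
\tfrac12-\varepsilon\le|e|\le\tfrac12+\eta\quad(e\text{ short}).
\end{equation}
These ranges are disjoint. Hence an edge joining two tight vertices is long at both or short at both.

At a tight vertex we always choose the short edge as $e_0$. We say that $e_1$ has \emph{sign} $+1$ and that $e_2$ has \emph{sign} $-1$ there.

\begin{lemma}[Signs on a long edge]\label{lem:sign}
A long edge joining two tight vertices has opposite signs at its two ends.
\end{lemma}

\begin{proof}
Let the edge be $e$, with endpoints $v,w$. Apply the local normalization to the tiles at $v$ and $w$, and put
\[
\sigma=\varepsilon+2\eta<\frac1{22},\qquad J=[\sigma,\tfrac12-\sigma]\subset\Lambda.
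\]
Consider the endpoint $v$. Starting at $t\in J$ on $e_1$ and applying $\rho_1,\rho_2,\rho_0$ in turn, we obtain the values
\[
p_1-t\ \text{ on }e_2,\qquad p_2-p_1+t\ \text{ on }e_0,\qquad p_0+p_1-p_2-t\ \text{ on }e_1.
\]
The first and third lie in $[0,1-\varepsilon]$, and the second lies in $[0,\frac12-\varepsilon]$. By~\eqref{eq:ranges}, all three steps are allowed. Likewise, starting at $t\in J$ on $e_2$ and applying $\rho_1^{-1},\rho_0^{-1},\rho_2^{-1}$ in turn, we obtain the allowed values
\[
p_1-t\ \text{ on }e_1,\qquad p_0-p_1+t\ \text{ on }e_0,\qquad p_1+p_2-p_0-t\ \text{ on }e_2.
\]
Thus, if $e$ has sign $s_v$ at $v$, a rotation $g_v$ through $s_v\cdot6\pi/5$ acts from $e$ to $e$ as $t\mapsto b_v-t$ on an interval containing $J$, where $1-\eta\le b_v\le1+2\eta$. The same construction at $w$ gives $s_w$, $g_w$ and $b_w$, with $e$ measured from $w$.

Put $d_v=|e|-b_v$ and $d_w=|e|-b_w$. By~\eqref{eq:ranges}, both lie in $[-\sigma,6\eta]\subset[-\sigma,\sigma]$. The coordinate $b_v-t$ from $v$ corresponds to $t+d_v$ from $w$. The coordinate $b_w-t-d_v$ from $w$ corresponds to $t+d_v+d_w$ from $v$. Therefore, with $e$ measured from $v$, the isometry $g_wg_v$ acts as
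\[
t\mapsto t+d_v+d_w
\]
on an interval containing $J\cap(J-d_v)$. This interval has length at least $\frac12-3\sigma$.

If $s_v=s_w$, then $g_wg_v$ is a rotation through $\pm12\pi/5$ and has order five. Lemma~\ref{lem:slide} gives $\frac12-3\sigma<4|d_v+d_w|\le8\sigma$, contrary to $\sigma<1/22$.
\end{proof}

\begin{lemma}[Tiles with only tight vertices]\label{lem:tile}
If every vertex of a tile $T$ is tight, then every edge of $T$ is long and $m(T)\ge5$.
\end{lemma}

\begin{proof}
Let $\partial T$ traverse a long edge $e$ from $v$ to $w$. At $v$, the tile $T$ is $A_0$ if the preceding edge is short, and $A_1$ if it is long. The sign of $e$ at $v$ is $+1$ or $-1$, respectively. At $w$, the tile $T$ is $A_2$ if the following edge is short, and $A_1$ if it is long. The sign of $e$ at $w$ is $-1$ or $+1$, respectively. By Lemma~\ref{lem:sign}, the edges preceding and following $e$ are both short or both long. Also, no two short edges are consecutive, since a tight vertex has only one. Hence either all edges of $T$ are long, or long and short edges alternate.

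Apply the local normalization to $T$ and its neighbors, so that the perimeter $5p_T$ lies in $[5,5+5\eta]$. If $k$ long edges alternate with $k$ short edges, then \eqref{eq:ranges} gives
\[
k\left(\tfrac32-2\varepsilon\right)\le5p_T\le k\left(\tfrac32+6\eta\right).
\]
For $k\le3$ the right side is less than $5$. For $k\ge4$ the left side is at least $17/3>5+5\eta$. So all edges are long, and $m(T)\ge5/(1+5\eta)>4$.
\end{proof}

\begin{proposition}\label{prop:five}
The order $n=5$ does not occur.
\end{proposition}

\begin{proof}
Define the \emph{weight} and the \emph{deficit} of a vertex by
\[
W(v)=\frac1{u_v}\sum_{e\ni v}|e|,\qquad
\delta(v)=\left(\tfrac52+11\eta\right)(q(v)-2)-W(v).
\]
We estimate the total deficit from above and from below.

Let each tile $T\in\mathcal F_R$ give the amount $(|e|+|e'|)/(2p_T)$ to each of its vertices, where $e,e'$ are its two edges there. Each tile gives $5$ in total. A vertex $v$ receives at most $W(v)$, since each edge at $v$ belongs to two tiles and $p_T\ge u_v$. Thus $\sum_{v\in\mathcal V_R}W(v)\ge5f_R$, and \eqref{eq:euler} yields
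\begin{equation}\label{eq:upper}
\sum_{v\in\mathcal V_R}\delta(v)\le22\eta f_R+O(R).
\end{equation}

To estimate a single deficit, normalize so that $u_v=1$. If $q(v)=3$, the three edges have lengths at most $1+5\eta$, $1+5\eta$ and $\frac12+\eta$. Hence $\delta(v)\ge0$, and $\delta(v)\ge\varepsilon$ unless $v$ is tight. If $q=q(v)\ge4$, then
\[
\delta(v)\ge\left(\tfrac52+11\eta\right)(q-2)-(1+5\eta)q
=\tfrac32q-5+(6q-22)\eta\ge\frac q4.
\]
So every deficit is nonnegative, and $\delta(v)\ge q(v)/72$ at each vertex that is not tight.

Let $f_R^*$ count the tiles in $\mathcal F_R$ whose vertices are all tight. At a tight vertex, only the tile $A_1$ has two long edges. By Lemma~\ref{lem:tile}, these $f_R^*$ tiles therefore have disjoint vertex sets, each of size at least five. By~\eqref{eq:averages}, $f_R^*\le\frac25f_R+O(R)$. Each remaining tile has a vertex that is not tight, and such a vertex $v$ belongs to only $q(v)$ tiles. It follows that
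\begin{equation}\label{eq:lower}
\sum_{v\in\mathcal V_R}\delta(v)\ge\frac{f_R-f_R^*}{72}\ge\frac{f_R}{120}-O(R).
\end{equation}
Since $1/120=25\eta$, inequalities~\eqref{eq:upper} and~\eqref{eq:lower} give $f_R=O(R)$. This contradicts the quadratic growth of $f_R$.
\end{proof}

Propositions~\ref{prop:polygons}, \ref{prop:seven} and~\ref{prop:five} show that $n=6$ in all three cases of Theorem~\ref{thm:main}.

\subsection{The equality case \texorpdfstring{$n=6$}{n=6}}\label{sec:six}

Assume now that $n=6$ and that all periods equal $1$. Every edge has length at most $1$ by Lemma~\ref{lem:edge}. Hence $m(T)\ge6$ and $\kappa(T)\le0$ for every tile. Call $T$ \emph{flat} if $\kappa(T)=0$, that is, if $m(T)=6$ and all its vertices have degree three. All edges of a flat tile have length $1$. Its vertices are therefore an orbit of $\rho_T$, and they span a regular hexagon $H(T)$ with center $c_T$.

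\begin{lemma}[Propagation across an edge]\label{lem:propagation}
Let $e$ be an edge of tiles $A,B$, and suppose that all tiles at one endpoint of $e$ are flat. Then $e$ is symmetric about the midpoint of the segment joining its endpoints. The hexagons $H(A)$ and $H(B)$ lie on opposite sides of this segment, and the translation taking $H(A)$ to $H(B)$ takes $A$ to $B$.
\end{lemma}

\begin{proof}
At that endpoint, choose $e_0=e$. All three edges there have length $1$, so \eqref{eq:corner} shows that $g=\rho_2\rho_1\rho_0$ acts as $t\mapsto1-t$ on $[0,1]$. The isometry $g$ is a half-turn. It preserves $e$ and exchanges its endpoints, which proves the first assertion.

Suppose that $\partial A$ traverses $e$ from $v$ to $w$. Both $\rho_B$ and $g\rho_Ag^{-1}$ are counterclockwise rotations through $\pi/3$ that take $w$ to $v$, so they coincide. The six images of $e$ under the powers of this rotation form both $\partial B$ and $g(\partial A)$. Hence $B=gA$ and $H(B)=gH(A)$. The half-turn $\rho_A^3$ preserves $A$ and $H(A)$, so $g\rho_A^3$ is the required translation.
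\end{proof}

\begin{proof}[Equality case of Theorem~\ref{thm:main}]
Replace each tile $T$ by a regular Euclidean $m(T)$-gon with unit sides, and glue these polygons according to the edges of the tiling. The resulting surface $X$ is homeomorphic to the plane. Let $d_X$ be its length metric. The total angle at a vertex $v$ is $2\pi+\omega(v)$, where
\[
\omega(v)=\sum_{T\ni v}\left(\pi-\frac{2\pi}{m(T)}\right)-2\pi.
\]
If $q(v)=3$ and all three tiles have six edges, then $\omega(v)=0$. Otherwise $\omega(v)\ge\pi/21$, and we call $v$ a \emph{cone point}. Every tile that is not flat contains a cone point. We shall show that there are none.

We use the following standard fact \cite[Chapters I.7, II.1 and II.5]{BH}. A simply connected surface without boundary, glued from Euclidean polygons of finitely many shapes and having total angle at least $2\pi$ at each vertex, is a complete $\mathrm{CAT}(0)$ space. In particular, shortest paths in it are unique, and every locally shortest path is shortest.

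Fix a point $o$ inside a polygon, and let $X_r$ be the ball of radius $r$ about $o$. A shortest path from $o$ is straight between cone points. On reaching a cone point $v$, it can be continued in exactly those directions that leave an angle of at least $\pi$ on both sides. These directions fill an angle $\omega(v)$. Classify the points of $X_r$ by the last cone point on their path from $o$. Up to finitely many segments, the points with no such cone point form a flat disk of radius $r$. The points with last cone point $v$ likewise form a flat sector of angle $\omega(v)$ and radius $r-d_X(o,v)$. By uniqueness of shortest paths, no point is counted twice. Hence
\begin{equation}\label{eq:area}
\operatorname{area}X_r=\pi r^2+\frac12\sum_{d_X(o,v)<r}\omega(v)\bigl(r-d_X(o,v)\bigr)^2.
\end{equation}

Define $\Phi:X\to\mathbb R^2$ as follows. Send the center of the polygon of $T$ to $c_T$, send its corners to the corresponding vertices of $T$, and extend affinely over each triangle spanned by the center and a side. These triangles have finitely many shapes, and their images have diameter at most $D$. So $\Phi$ is Lipschitz, say with constant $C$. If the polygon of $T$ meets $X_r$, then $T$ lies within distance $Cr+D$ of $\Phi(o)$. There are $O(r^2)$ such tiles, and thus $\operatorname{area}X_r=O(r^2)$. By~\eqref{eq:area}, $\sum_v\omega(v)$ is finite. There are therefore only finitely many cone points, and only finitely many tiles that are not flat.

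Choose a closed circular disk containing all tiles that are not flat and all their neighbors. Call a tile \emph{outer} if it is not contained in this disk. The complement of the disk remains connected when the vertices are removed, and two tiles meeting at a point other than a vertex share an edge. By local finiteness, any two outer tiles are thus joined by a chain of outer tiles in which consecutive members share an edge. Lemma~\ref{lem:propagation} applies at every step. Consequently the hexagons $H(T)$ of the outer tiles are cells of a single regular hexagonal tiling, and the translation between two of these cells carries one tile to the other. In particular, distinct outer tiles have distinct cells.

Rescale the plane so that these cells have unit sides, adjusting $C$ accordingly. Then $\Phi$ maps the polygons of the outer tiles isometrically onto distinct cells. Choose $r_0$ so that $X_{r_0}$ contains the finitely many other polygons. After its initial segment of length $r_0$, a shortest path from $o$ stays outside $X_{r_0}$, where $\Phi$ preserves length. So $\Phi(X_r)$ lies within distance $r+Cr_0$ of $\Phi(o)$, and
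\[
\operatorname{area}X_r\le\operatorname{area}X_{r_0}+\pi(r+Cr_0)^2=\pi r^2+O(r).
\]
Comparison with~\eqref{eq:area} shows that there are no cone points.

Every tile is therefore flat, and the preceding chain argument applies to all tiles. By Lemma~\ref{lem:propagation}, each cell adjacent to a cell $H(T)$ also belongs to a tile, so all cells occur. Thus $\mathcal T$ consists of the translates of one tile by the lattice of the hexagonal tiling. The six edges of this tile are permuted by its rotation, and each is symmetric about the midpoint of the corresponding side of its hexagon. Hence $\mathcal T$ is a curved honeycomb.
\end{proof}

\end{document}
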